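# The minimal control time of the Grushin equation for general control regions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the minimal null-control time of the Grushin heat equation on a rectangle for every open control region satisfying a very weak regularity condition. The condition holds for all finite unions of Lipschitz domains and all semialgebraic sets. No connectedness is assumed. For the classical Grushin equation we also show that null-controllability fails at the minimal time. This settles the three geometric open problems and the critical-time conjecture of Duprez and Koenig. An example shows that the regularity condition is close to optimal.

## 1. Introduction

Let $I=(L_-,L_+)$ be a bounded interval containing $0$, and let $\Omega=I\times(0,\pi)$. Throughout, $q\in C^1(\bar I;\mathbb R)$ is real-analytic near $0$, vanishes exactly at $0$, and satisfies $q'(0)>0$. Let $P=-\partial_x^2-q(x)^2\partial_y^2$ with Dirichlet conditions. For a nonempty open set $\omega\subset\Omega$, consider
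$$(\partial_t+P)f=\mathbf 1_\omega u .\tag{1}$$
The *classical case*, studied by Duprez and Koenig [DK], is $q(x)=x$ and $I=(-1,1)$.

By duality, (1) is null-controllable in time $T$ if and only if all free solutions $f(t)=e^{-tP}f_0$ satisfy
$$\|f(T)\|\le C\,\mathcal O_T(f),\qquad \mathcal O_T(f):=\|f\|_{L^2((0,T)\times\omega)}.\tag{2}$$
Unmarked norms are $L^2$ norms. Let $T_{\min}(\omega)\in[0,\infty]$ be the infimum of such $T$. Put
$$d(x)=\frac1{q'(0)}\int_0^xq,\qquad D(\omega)=\sup_{0<y<\pi}\ \min\{d(x):(x,y)\in\bar\omega\},$$
with $\min\emptyset=\infty$. In the classical case $d(x)=x^2/2$.

### Previous results

For vertical strips, a positive minimal time was discovered in [BCG] and computed in [BMM, BDE, ABM]. For two symmetric strips, controllability fails at the minimal time [BMM]. For other regions, the best results I know of are the following.

* **Lower bound.** One has $T_{\min}(\omega)\ge D(\omega)$. This is due to Koenig [K] and Duprez–Koenig [DK] for $q(x)=x$, and to Dardé–Koenig–Royer [DKR] for general $q$.
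* **Upper bound.** If $\omega$ contains a neighbourhood of a path $\gamma$ from the bottom to the top of $\Omega$, then $T_{\min}(\omega)\le\max_\gamma d$ [DK, DKR]. The two bounds agree for bands $\{\gamma_1(y)<x<\gamma_2(y)\}$.
* **Closed surfaces.** Boulard, Hayat and Trélat [BHT] allow analytic coefficients depending on both variables. They find the exact time when the unobserved set near a singular circle is a thin collar between two graphs. For more general sets they assume that full annuli on both sides are observed. Their upper bound then requires one common level of the analogue of $d$ to be observed at every height, and need not match the lower bound.

Section 4 of [DK] leaves open the minimal time of a disconnected region, a pinched region, and a region with a cave. For the first two, even its finiteness is left open. It also conjectures that controllability from a band fails at the minimal time.

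### New results

Let $\operatorname{inr}U$ be the largest radius of an open disc contained in a bounded open set $U$, with $\operatorname{inr}\emptyset=0$. Call $\omega$ **tame** if
$$\int_0^{1/e}\log\log\frac1{\varrho(h)}\,dh<\infty,\qquad \varrho(h):=\inf_{p\in\bar\omega}\operatorname{inr}\big(\omega\cap B(p,h)\big).$$
Finite unions of Lipschitz domains are tame, since $\varrho(h)\ge ch$. Semialgebraic open sets are tame, since $\varrho$ is then positive and semialgebraic, so $\varrho(h)\ge ch^N$. Even $\varrho(h)\ge\exp(-\exp(h^{-\alpha}))$ with $\alpha<1$ suffices.

**Theorem A.** *If $\omega$ is tame, then $T_{\min}(\omega)=D(\omega)$. In particular, (1) is null-controllable in some time if and only if $\bar\omega$ meets every horizontal line through $\Omega$.*

The upper bound comes from a criterion for arbitrary open sets. Put $I_s=\{x\in I:d(x)<s\}$.

**Theorem B.** *Let $s>0$. Let $\varrho_s(h)$ be the infimum of $\operatorname{inr}(\omega\cap(I_s\times J))$ over the open intervals $J\subset(0,\pi)$ of length $h$. If*
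$$\int_0^{1/e}\log\log\frac1{\varrho_s(h)}\,dh<\infty,$$
*then (1) is null-controllable in every time $T>s$.*

Under the path hypothesis of [DK], $\varrho_s(h)\ge ch$ for every $s>\max_\gamma d$. So Theorem B contains their positive theorem.

**Theorem C.** *In the classical case, let $\omega$ be any open set with $0<D(\omega)<\infty$. Then (1) is not null-controllable in time $D(\omega)$. Hence, for tame $\omega$, the classical equation is null-controllable in time $T>0$ if and only if*
$$T>\tfrac12\sup_{0<y<\pi}\min\{x^2:(x,y)\in\bar\omega\}.$$

This proves the conjecture of [DK]. The three regions in their Figure 4 are unions of polygons. In their notation, each is null-controllable exactly when $T>a^2/2$.

**Theorem D.** *For every $T>0$ there is a dense open set $\omega\subset\Omega$, so that $D(\omega)=0$, such that $\log\log(1/\varrho(h))=O(1/h)$ and (1) is not null-controllable in time $T$.*

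Thus the range $\alpha<1$ above is sharp. We do not treat the non-analytic $q$ allowed in [DKR], or the non-separated operators of [BHT].

### Method

The eigenfunctions of $P$ are indexed by a frequency $n$ in $y$ and a level $k$ in $x$. We build operators, local in $(x,y)$, that isolate or annihilate the levels $k\le K$ at a cost $\exp(CK^{15})$. Each isolated level gives a harmonic function, which we bound by a Levinson-type argument. An iteration over dyadic $K$ then handles all levels.

The use of complex frequencies and of Runge's theorem comes from [K, DK, DKR]. The iteration is inspired by [LR], and Lemma 5 follows Domar's proof [Do] of Levinson's log-log theorem. A splitting into slow and fast transverse modes also appears in [BHT].

## 2. The transverse spectrum

Replacing $(t,x)$ by $(q'(0)t,q'(0)^{1/2}x)$, we may assume $q'(0)=1$. This multiplies times and $d$ by the same factor, and changes inradii by bounded factors. We have $c\le q(x)/x\le C$.

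Constants $c,C>0$ may change from line to line. They never depend on the solution, and do not depend on the integer $K$ until $K$ is fixed. "Large $K$" means larger than such a constant.

Let $P_\nu=-\partial_x^2+\nu^2q^2$ on $H^2\cap H^1_0(I)$. For $\nu>0$, its eigenvalues $\lambda_0(\nu)<\lambda_1(\nu)<\cdots$ are continuous and strictly increasing in $\nu$. The min-max principle and the standard harmonic approximation give
$$\lambda_k(\nu)\ge c(2k+1)\nu,\qquad \lim_{\nu\to+\infty}\lambda_k(\nu)/\nu=2k+1.\tag{3}$$
Indeed, after rescaling $x$ by $\nu^{1/2}$, the potentials stay above $cx^2$ and converge locally uniformly to $x^2$.

The operator $P$ has a real orthonormal eigenbasis $e_{nk}=v_{nk}(x)\sin ny$, for $n\ge1$ and $k\ge0$, with eigenvalues $\lambda_{nk}=\lambda_k(n)$. By (3) and the differential equation,
$$\|v_{nk}\|_{C^1}\le C\lambda_{nk}^2,\qquad \#\{(n,k):\lambda_{nk}\le\Lambda\}\le C\Lambda^2.\tag{4}$$

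We use the Lebeau–Robbiano spectral inequality in the following form [BM]. Consider a uniformly elliptic divergence-form Dirichlet operator with Lipschitz coefficients on a compact connected manifold with boundary, and a nonempty open set $B$. Every sum $g$ of eigenfunctions with eigenvalues at most $M^2$ satisfies $\|g\|\le Ce^{CM}\|g\|_{L^2(B)}$.

The $e_{nk}$ are eigenfunctions of $-\partial_x^2-(1+q^2)\partial_y^2$ on $\bar I\times\mathbb R/2\pi\mathbb Z$. Hence, for a fixed disc $B\subset\Omega$,
$$\|g\|\le Ce^{CM}\|g\|_{L^2(B)}\qquad\text{for } g\in\operatorname{span}\{e_{nk}:\lambda_{nk}+n^2\le M^2\}.\tag{5}$$

We now let $\nu$ be complex. Write $\langle v\rangle=|v|+|v'|$.

**Lemma 1.** *Let $\alpha=\operatorname{Re}\nu\ge2$, $Z\ge1$ and $|\zeta|\le Z$. Suppose $-v''+\nu^2q^2v=\nu\zeta v$ on $\bar I$. Then, with $C$ depending only on $q$ and $I$:*

(a) $\langle v\rangle(x)\le|\nu|^{CZ}e^{\alpha d(x)}\langle v\rangle(0)$.

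(b) *If $v(L_\pm)=0$, then* $\langle v\rangle(x)\le|\nu|^{CZ}e^{-\alpha d(x)}\langle v\rangle(0)$.

*Proof.* By symmetry, consider $x\ge0$. Let $x_0=|\nu|^{-1/2}$. For $x\le x_0$, the equation in the variable $x/x_0$ has coefficients $O(Z)$, and Gronwall's lemma gives (a).

For $x\ge x_0$, put $A=v'-\nu qv$ and $B=v'+\nu qv$. Then $|A|+|B|$ and $\langle v\rangle$ are comparable up to factors $C|\nu|$. Moreover,
$$A'=-\nu qA-(\zeta+q')\frac{B-A}{2q},\qquad B'=\nu qB-(\zeta-q')\frac{B-A}{2q}.\tag{6}$$
Thus $(|A|+|B|)'\le(\alpha q+CZ/x)(|A|+|B|)$ almost everywhere, which gives (a).

For (b), take $x_1=C_1(Z/\alpha)^{1/2}$, with $C_1\ge1$ so large that $\alpha q^2\ge Z$ for $x\ge x_1$. For $x\le x_1$ we have $\alpha d(x)\le CZ$, so (b) follows from (a). For $x\ge x_1$,
$$\frac{d}{dx}\operatorname{Re}(\nu^{-1}v'\bar v)=\frac{\alpha}{|\nu|^2}|v'|^2+(\alpha q^2-\operatorname{Re}\zeta)|v|^2\ge0 .$$
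Since $v(L_+)=0$, it follows that
$$|B|^2-|A|^2=4q|\nu|^2\operatorname{Re}(\nu^{-1}v'\bar v)\le0\qquad(x\ge x_1).$$
So (6) gives $|A|'\le(-\alpha q+CZ/x)|A|$ there. Integrating from $x_1$ proves (b). ∎

For $R\ge2$, define the connected open set
$$\Sigma_R=\{z\in\mathbb C:\operatorname{Re}z>R|z|^{1/2}\}.$$
On it $\operatorname{Re}z>R^2$, and $\Sigma_R\cap\mathbb R=(R^2,\infty)$. The next lemma is the only place where analyticity of $q$ is used.

**Lemma 2.** *Let $K$ be large and $\nu\in\Sigma_{K^3}$. If $\nu\zeta$ is an eigenvalue of $P_\nu$ and $|\zeta|\le3K$, then*
$$\operatorname{dist}(\zeta,\{1,3,5,\dots\})\le K^2|\nu|^{-1/2}.$$

*Proof.* The function $\xi=x\,(2d(x)/x^2)^{1/2}$ is a holomorphic coordinate near $0$. Its inverse $x=\psi(\xi)$ satisfies $\psi'(0)=1$ and $q(\psi)\psi'=\xi$. Fix a small $\xi_0>0$ such that $\psi$ is holomorphic with $\operatorname{Re}\psi'>0$ near $\{|\xi|\le\xi_0\}$.

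Let $v$ be an eigenfunction. Its Liouville transform $W=(\psi')^{-1/2}\,v\circ\psi$ solves
$$W''=(\nu^2\xi^2-\nu\zeta\psi'^2+V)W,\qquad V=(\psi')^{1/2}\big((\psi')^{-1/2}\big)''.$$
Therefore $Y(X)=W(\nu^{-1/2}X)$ extends holomorphically to $|X|\le\xi_0|\nu|^{1/2}$, where
$$Y''=(X^2-\zeta+r)Y,\qquad |r(X)|\le CK|\nu|^{-1/2}(1+|X|)\le CK.$$
Normalize $\langle Y\rangle(0)=1$, and put $b=\xi_0(\operatorname{Re}\nu)^{1/2}\ge1$. Lemma 1(b) gives
$$\langle Y\rangle(\pm\xi_0\nu^{1/2})\le|\nu|^{CK}e^{-b^2/2}.$$

We transport this bound to the real points $\pm b$. Use the arcs $X=\pm\xi_0(\operatorname{Re}\nu+i\theta)^{1/2}$, with $\theta$ running from $\operatorname{Im}\nu$ to $0$. For $A=Y'-XY$ and $B=Y'+XY$,
$$A'=-XA+(r-\zeta-1)\frac{B-A}{2X},\qquad B'=XB+(r-\zeta+1)\frac{B-A}{2X}.$$
On these arcs $X\,dX$ is purely imaginary, and $\int|dX|/|X|\le C\log|\nu|$. So $|A|+|B|$ grows by at most a factor $|\nu|^{CK}$. Since $b^2\ge\xi_0^2K^3|\nu|^{1/2}$, we get, for large $K$,
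$$\langle Y\rangle(\pm b)\le|\nu|^{CK}e^{-b^2/2}\le|\nu|^{-2}.$$

Extend $Y|_{[-b,b]}$ to a function $\tilde Y\in H^2(\mathbb R)$ supported in $[-b-1,b+1]$, with $H^2$ norm at most $C|\nu|^{-2}$ outside $[-b,b]$. Let $H=-\partial_X^2+X^2$. The norm of $(H-\zeta)\tilde Y$ outside $[-b,b]$ is at most $C|\nu|^{-1}$. The equation also gives $1\le C\|Y\|_{H^2(-1,1)}\le CK\|\tilde Y\|$. Hence
$$\|(H-\zeta)\tilde Y\|\le CK|\nu|^{-1/2}\big(\|\tilde Y\|+\|X\tilde Y\|\big).$$
The prefactor is at most $1$, so
$$\|X\tilde Y\|^2\le(H\tilde Y,\tilde Y)\le(3K+1)\|\tilde Y\|^2+\|X\tilde Y\|\,\|\tilde Y\|.$$
Thus $\|X\tilde Y\|\le CK^{1/2}\|\tilde Y\|$, and $\|(H-\zeta)\tilde Y\|\le CK^{3/2}|\nu|^{-1/2}\|\tilde Y\|$. The lemma follows because $H$ is self-adjoint with spectrum $\{1,3,5,\dots\}$. ∎

**Proposition 3.** *Let $K$ be large.*

(i) *For $k\le K+1$, $\lambda_k$ extends holomorphically to $\Sigma_{K^3}$ as an eigenvalue of $P_\nu$, and $|\lambda_k(\nu)-(2k+1)\nu|\le K^2|\nu|^{1/2}$.*

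(ii) *For $k\le K+1$ there is a holomorphic map $\mu_k:\Sigma_{K^4}\to\Sigma_{K^3}$, real on the real axis, with*
$$\lambda_k(\mu_k(z))=z,\qquad \Big|\mu_k(z)-\frac z{2k+1}\Big|\le2K^2|z|^{1/2}.$$

(iii) *On $\overline{\Sigma_{K^5}}$ these maps satisfy $|\mu_k|\le2|z|$, $|z/\mu_k|\le3K$, and $|\mu_j\pm\mu_k|\ge1$ for $j\ne k$.*

(iv) *Suppose $\lambda_{nk}>K^{10}$. If $k\le K$, then $n=\mu_k(\lambda_{nk})$. If $k>K$, then $n\le\mu_j(\lambda_{nk})-1$ for all $j\le K$.*

*Proof.* (i) The operators $\nu^{-1}P_\nu$ form a holomorphic family with fixed domain and compact resolvent. On $\Sigma_{K^3}$ we have $K^2|\nu|^{-1/2}<1/K$. By Lemma 2, the circle $|\zeta-(2k+1)|=1/2$ therefore contains no spectrum.

The Riesz projection of this circle is holomorphic, so its rank is constant. By (3), the rank is one and the enclosed eigenvalue is $\lambda_k(\nu)/\nu$ for large real $\nu$. By continuity, this identification holds for all real $\nu>K^6$. Lemma 2 gives the estimate.

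(ii) For $z\in\Sigma_{K^4}$, the point $z_k=z/(2k+1)$ lies in $\Sigma_{3K^3}$. The disc $|\nu-z_k|\le2K^2|z_k|^{1/2}$ is contained in $\Sigma_{K^3}\cap\{|\nu|\le2|z_k|\}$. On its boundary, $|(2k+1)\nu-z|>K^2|\nu|^{1/2}$. By Rouché's theorem, $\lambda_k(\nu)-z$ has exactly one zero in the disc. This zero is simple, hence holomorphic in $z$. By uniqueness it is real for real $z$.

(iii) On $\overline{\Sigma_{K^5}}$ the error in (ii) is at most $2K^{-3}|z|$, and $|z|\ge K^{10}$. Also $|\frac1{2j+1}\pm\frac1{2k+1}|\ge2(2K+3)^{-2}$. This gives the first and third bounds. The second follows from (i).

(iv) For real $z>K^{10}$, the same estimates give $\mu_j(z)\ge\mu_{K+1}(z)+1$ for $j\le K$. Now use that each $\lambda_j$ is strictly increasing on $(0,\infty)$. This gives the first claim at once. If $k>K$, then $\lambda_{K+1}(n)\le\lambda_{nk}$, so $n\le\mu_{K+1}(\lambda_{nk})$. ∎

We shall often use two elementary bounds. For any fixed $C$ and large $K$,
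$$|z|^{CK}\le e^{|z|^{3/4}/12},\qquad |e^{-z^{3/4}}|\le e^{-|z|^{3/4}/3}\qquad(z\in\overline{\Sigma_{K^5}}).\tag{7}$$

## 3. Two lemmas from complex analysis

**Lemma 4.** *Let $S>0$ and $R\ge2$. Let $U$ be holomorphic near $\overline{\Sigma_R}$, with $|U(z)|\le e^{-|z|^{3/4}/4}$ on $\overline{\Sigma_R}$. There is $u\in C[0,S]$ with $|u|\le e^{CR^3}$ such that*
$$\Big|\mathbf 1_{\lambda>R^2}\,U(\lambda)-\int_0^Su(t)e^{-\lambda t}dt\Big|\le e^{CR^3}e^{-\lambda S}\qquad\text{for all }\lambda>0.$$
*The constant $C$ depends only on $S$.*

*Proof.* On $\partial\Sigma_R$ we have $\operatorname{Re}z=R|z|^{1/2}$. The part of $\partial\Sigma_R$ in $\{|z|\le r\}$ has length at most $Cr$. Since $SRr^{1/2}-r^{3/4}/8\le CR^3$,
$$\int_{\partial\Sigma_R}|e^{Sz}U(z)|\,|dz|\le e^{CR^3}.$$
Orient $\partial\Sigma_R$ upwards, and set $u(t)=\frac1{2\pi i}\int_{\partial\Sigma_R}e^{tz}U(z)\,dz$. The bound on $u$ follows. So does the claim for $\lambda\le4R^2$, after increasing $C$.

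If $\lambda>4R^2$, the unit disc about $\lambda$ lies in $\Sigma_R$. Fubini's theorem and Cauchy's formula give
$$\int_0^Su(t)e^{-\lambda t}dt=U(\lambda)-\frac{e^{-\lambda S}}{2\pi i}\int_{\partial\Sigma_R}\frac{e^{Sz}U(z)}{\lambda-z}\,dz .\qquad∎$$

**Lemma 5.** *Let $\eta>0$. Let $\phi:(0,h_0]\to[1,\infty)$ be nonincreasing, with $\int_0^{h_0}\log\phi<\infty$. Let $u$ be subharmonic on $\mathbb C$. Suppose that every closed interval of length $h\le h_0$ contains a point $y$ such that*
$$u(\sigma+iy)\le\phi(h)\quad\text{for all }\sigma\ge\sigma_0 .$$
*Then $u\le C$ on $\{\operatorname{Re}z\ge\sigma_0+\eta\}$, where $C$ depends only on $\phi$ and $\eta$.*

*Proof.* Put $h_j=2^{-j}+|\{\phi>2^j\}|$. The integrability assumption gives $\sum_{j\ge0} h_j<\infty$. Choose $j_0$ with $4\sum_{j\ge j_0}h_j<\min(\eta,h_0)$. By monotonicity, $\phi(h_j)\le2^j$ for $j\ge j_0$.

Suppose $j\ge j_0$ and $u(z_j)\ge2^{j+1}$, where $z_j=\sigma_j+iy_j$ and $\sigma_j\ge\sigma_0+4h_j$. There are heights $y_-\in[y_j-h_j,y_j)$ and $y_+\in(y_j,y_j+h_j]$ at which $u\le2^j$ for all $\sigma\ge\sigma_0$. On the rectangle $|\sigma-\sigma_j|\le4h_j$, $y_-\le y\le y_+$, consider the harmonic function
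$$2^j\Big(1+\frac12\cosh\frac{\sigma-\sigma_j}{h_j}\,\cos\frac{y-y_j}{h_j}\Big).$$
It exceeds $u$ on the horizontal sides and exceeds $2^{j+2}$ on the vertical sides. At $z_j$ it is less than $u$. By the maximum principle, some point $z_{j+1}$ on a vertical side has $u(z_{j+1})\ge2^{j+2}$.

If $u\ge2^{j_0+1}$ at some point of $\{\operatorname{Re}z\ge\sigma_0+\eta\}$, this step can be repeated indefinitely. Since $|z_{j+1}-z_j|\le5h_j$, it produces a bounded sequence on which $u\to+\infty$. This is impossible. ∎

## 4. Proof of Theorem B

Fix $T>s$ and put $\eta=(T-s)/6$. The main step is the following estimate.

**Proposition 6.** *Every finite real sum $f(t)=\sum a_{nk}e^{-t\lambda_{nk}}e_{nk}$ satisfies*
$$\|f(T-2\eta)\|\le C\big(\mathcal O_T(f)+\|f(T-\eta)\|\big).$$

To prove it, assume $\mathcal O_T(f)+\|f(T-\eta)\|\le1$. Let $f_K$ be the part of $f$ with $k>K$, and put
$$N_K(t)=\log(1+\|f_K(t)\|).$$
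Below, $K$ is large and $E_K$ denotes any quantity of the form $\exp(CK^{15})$. The bound on $f(T-\eta)$ gives
$$\sum_{\lambda_{nk}\le K^{10}}a_{nk}^2\le E_K.\tag{8}$$

### Step 1. Spectral multipliers are controlled on $\omega$

Call $m(x,z)$ a *symbol* if it is measurable in $x\in I$, holomorphic in $z\in\Sigma_{K^4}$, and satisfies $|m|\le|z|^{CK}$ on $I\times\overline{\Sigma_{K^5}}$. Define
$$M[m](x,y)=\sum_{\lambda_{nk}>K^{10}}m(x,\lambda_{nk})\,e^{-\lambda_{nk}^{3/4}}a_{nk}\,e_{nk}(x,y).$$
For each $x$, (7) allows us to apply Lemma 4 to $U(z)=m(x,z)e^{-z^{3/4}}$, with $R=K^5$ and $S=T$. This gives
$$|M[m](x,y)|\le E_K\int_0^T|f(t,x,y)|\,dt+E_K\sum|a_{nk}|e^{-T\lambda_{nk}}\|e_{nk}\|_\infty .$$
By (4) and Cauchy–Schwarz, the last sum is at most $C\|f(T-\eta)\|$. Therefore
$$\|M[m]\|_{L^2(\omega)}\le E_K.\tag{9}$$

For $t\ge0$, $e^{-tz}m$ is also a symbol. Let $M_t[m]$ be the part of $M[e^{-tz}m]$ with $k\le K$. By (4) and (7), the remaining part is bounded pointwise by $C\|f_K(t)\|$. Hence
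$$\|M_t[m]\|_{L^2(\omega)}\le E_K\,e^{N_K(t)}.\tag{10}$$

### Step 2. Recovering the levels $k\le K$

We claim that, for $t\ge0$, $k\le K$ and $\lambda_{nk}>K^{10}$,
$$|a_{nk}|e^{-t\lambda_{nk}}\le E_K\,e^{N_K(t)}\exp\big((s+2\eta)n+2\lambda_{nk}^{3/4}\big).\tag{11}$$

Fix $t$, $k$ and $\ell\in\{0,1\}$. Let $w(\cdot,z)$ solve $-w''+\mu_k(z)^2q^2w=zw$, with $(w,w')(0)=(0,1)$ if $\ell=0$ and $(w,w')(0)=(-1,0)$ if $\ell=1$. For $z=\lambda_{nk}>K^{10}$, Proposition 3(iv) shows that $w$ and $v_{nk}$ solve the same equation. Their Wronskian is constant:
$$2v_{nk}w'-(v_{nk}w)'=v_{nk}w'-v_{nk}'w=v_{nk}^{(\ell)}(0).\tag{12}$$

Define $L_i(z)$ by Lagrange interpolation:
$$\sum_{i=0}^KL_i(z)\xi^i=\prod_{0\le j\le K,\ j\ne k}\frac{\xi-\mu_j(z)^2}{\mu_k(z)^2-\mu_j(z)^2}.$$
At $(z,\xi)=(\lambda_{nj},n^2)$, with $j\le K$ and $\lambda_{nj}>K^{10}$, this equals $\delta_{jk}$. For $\sigma\ge s$ and $x\in I_s$, put
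$$m_{i,\sigma}(x,z)=e^{-\sigma\mu_k(z)}L_i(z)\,w(x,z).$$
By Proposition 3(iii) and Lemma 1(a), on $\overline{\Sigma_{K^5}}$ we have
$$|L_i(z)|\le(1+4|z|^2)^K,\qquad \langle w\rangle(x)\le|z|^{CK}e^{d(x)\operatorname{Re}\mu_k(z)}.$$
Since $d(x)<\sigma$, both $m_{i,\sigma}$ and $\partial_xm_{i,\sigma}$, each extended by zero outside $I_s$, are symbols uniformly in $\sigma$.

The interpolation property and (12) now give the key identity. For $\sigma\ge s$ and $(x,y)\in I_s\times(0,\pi)$,
$$\sum_{i=0}^K(-\partial_y^2)^i\Big(2M_t[\partial_xm_{i,\sigma}]-\partial_xM_t[m_{i,\sigma}]\Big)=\sum_nb_ne^{-n\sigma}\sin ny=:G(\sigma,y).\tag{13}$$
Here
$$b_n=a_{nk}\,e^{-t\lambda_{nk}-\lambda_{nk}^{3/4}}\,v_{nk}^{(\ell)}(0)$$
if $\lambda_{nk}>K^{10}$, and $b_n=0$ otherwise. The function $G$ does not depend on $x$, and it is harmonic in $(\sigma,x,y)\in\mathbb R^3$.

Let $\theta(p)=c\exp(-1/(1-4|p|^2))\mathbf 1_{|p|<1/2}$ on $\mathbb R^3$, normalized to have integral one. It satisfies the standard Gevrey bounds $|\partial^\beta\theta|\le C^{|\beta|+1}(|\beta|!)^2$. Write $\theta_r=r^{-3}\theta(\cdot/r)$.

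Suppose that $\omega\cap(I_s\times(0,\pi))$ contains the disc of centre $(x_*,y_*)$ and radius $r\le\min(1,\eta)$. Let $\sigma_*\ge s+\eta$ and $p_*=(\sigma_*,x_*,y_*)$. The mean value property gives
$$\nabla G(p_*)=-\int G(p)\,\nabla\theta_r(p-p_*)\,dp .$$
Insert (13) and integrate by parts in $x$ and $y$. At most $2K+2$ derivatives fall on $\theta_r$, and these derivatives are bounded by $E_Kr^{-2K-5}$. By (10),
$$|\nabla G(\sigma_*,y_*)|\le\mathcal B\,r^{-3K},\qquad \mathcal B:=E_K\,e^{N_K(t)}.\tag{14}$$

The entire function $F(z)=\sum nb_ne^{-nz}$ satisfies $|F(\sigma+iy)|=|\nabla G(\sigma,y)|$. This modulus is even and $2\pi$-periodic in $y$.

Let $h\le h_0:=\min(1/e,\eta)$. Every real interval of length $h$ contains an open interval of length $h/2$ that avoids $\pi\mathbb Z$. By (14) and the definition of $\varrho_s$, it therefore contains a point $y$ with
$$|F(\sigma+iy)|\le\mathcal B\,\varrho_s(h/2)^{-3K}\quad\text{for all }\sigma\ge s+\eta .$$
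Apply Lemma 5 to $u=\frac1{3K}\log(|F|/\mathcal B)$ and $\phi(h)=\log(1/\varrho_s(h/2))$. The function $\phi$ does not depend on $K$. We obtain $|F|\le e^{CK}\mathcal B$ on the line $\operatorname{Re}z=s+2\eta$. Taking Fourier coefficients,
$$|b_n|\le E_K\,e^{N_K(t)}e^{(s+2\eta)n}.$$

Finally, $e_{nk}$ has norm one, so Lemma 1(b) gives $\langle v_{nk}\rangle(0)\ge n^{-CK}$. Since $n\le2\lambda_{nk}$, this is at least $e^{-\lambda_{nk}^{3/4}}$ by (7). Adding the bounds for $\ell=0$ and $\ell=1$ proves (11).

### Step 3. An interpolation inequality for the levels $k>K$

Put $\tau=K^{-1/2}$. We claim that, for $t\ge0$,
$$N_K(t+2\tau)\le CK^{15}+CK^{-1/2}N_K(t).\tag{15}$$

Define symbols $Q_i$ and a function $g$ by
$$\sum_{i=0}^{K+1}Q_i(z)\xi^i=\prod_{j=0}^K(\mu_j(z)^2-\xi),\qquad g=\sum_{i=0}^{K+1}(-\partial_y^2)^iM[e^{-(t+\tau)z}Q_i].\tag{16}$$
Evaluate the product at $(\lambda_{nk},n^2)$, with $\lambda_{nk}>K^{10}$. By Proposition 3, it vanishes if $k\le K$, and lies between $1$ and $(2\lambda_{nk})^{2K+2}$ if $k>K$. So, by (7),
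$$g=\sum_{k>K,\ \lambda_{nk}>K^{10}}c_{nk}\,a_{nk}e^{-(t+\tau)\lambda_{nk}}e_{nk},\qquad e^{-\lambda_{nk}^{3/4}}\le c_{nk}\le1 .$$
For $\lambda>K^{10}$ we have $\lambda^{3/4}\le\tau\lambda$. Together with (8), this gives
$$\|f_K(t+2\tau)\|\le\|g\|+E_K.\tag{17}$$

Set $\Lambda=K^{10}+N_K(t)/\tau$. Split $g=g_1+g_2$ according to $\lambda_{nk}\le\Lambda$ or $\lambda_{nk}>\Lambda$. Then
$$\|g_2\|\le e^{-\tau\Lambda}\|f_K(t)\|\le1.$$
By (3), the modes of $g_1$ have $n\le C\Lambda/K$, and hence $(\lambda_{nk}+n^2)^{1/2}\le C\Lambda/K$.

Fix a nonzero function $\chi\in C_c^\infty(\omega)$, with $0\le\chi\le1$, satisfying Gevrey bounds like those of $\theta$. By (5),
$$\|g_1\|^2\le e^{C\Lambda/K}\int\chi g_1^2=e^{C\Lambda/K}\Big(\int g\,\chi g_1-\int g_2\,\chi g_1\Big).$$
Leibniz's rule gives $\|\partial_y^{2i}(\chi g_1)\|\le E_K\Lambda^{2K+2}\|g_1\|$ for $i\le K+1$. Integrating by parts in (16) and using (9), we get
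$$\Big|\int g\,\chi g_1\Big|\le E_K\Lambda^{2K+2}\|g_1\|.$$
By (7), $\Lambda^{2K+2}\le e^{\Lambda^{3/4}}\le e^{\Lambda/K}$. Therefore $\|g\|\le E_Ke^{C\Lambda/K}$. Since $\Lambda/K=K^9+K^{-1/2}N_K(t)$, (17) proves (15).

### Step 4. Iteration

Let $K$ be even. For $K/2<k\le K$ and $\lambda=\lambda_{nk}>K^{10}$, (3) gives
$$(s+2\eta)n+3\lambda^{3/4}\le C\lambda/K\le\tau\lambda.$$
By (11), these modes satisfy $|a_{nk}|e^{-(t+\tau)\lambda}\le E_Ke^{N_K(t)}e^{-\lambda^{3/4}}$. Summing, and using (4) and (8), we obtain
$$N_{K/2}(t+\tau)\le CK^{15}+N_K(t).$$
Combined with (15), this yields
$$N_{K/2}(t+3K^{-1/2})\le CK^{15}+CK^{-1/2}N_K(t).$$

Put $t_m=3\sum_{j>m}2^{-j/2}$ and $\beta_m=N_{2^m}(t_m)$. Choose $m_0$, independently of $f$, so large that Steps 1–3 apply for $K\ge2^{m_0}$, that $t_{m_0}\le\eta$, and that
$$\beta_{m-1}\le C\,2^{15m}+2^{-16}\beta_m\qquad(m>m_0).$$
Because $f$ is a finite sum, $\beta_m=0$ for large $m$. Hence
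$$\beta_{m_0}\le C\sum_{i\ge0}2^{15(m_0+1+i)-16i},$$
a finite bound independent of $f$.

Now fix $K=2^{m_0}$. We have shown that $\|f_K(\eta)\|\le C$. For $k\le K$ and $\lambda=\lambda_{nk}>K^{10}$, Proposition 3 gives $n\le\lambda+C\lambda^{1/2}$. So (11) with $t=\eta$ implies
$$|a_{nk}|e^{-(s+4\eta)\lambda}\le C\exp(-\eta\lambda+C\lambda^{3/4}).$$
This is square-summable by (4). With (8), we conclude that $\|f(s+4\eta)\|\le C$. Since $s+4\eta=T-2\eta$, Proposition 6 is proved. ∎

### Step 5. Removing the last term

Fix a large $\Lambda$. If $f$ involves only eigenvalues above $\Lambda$, then $\|f(T-\eta)\|\le e^{-\eta\Lambda}\|f(T-2\eta)\|$. The last term in Proposition 6 is then absorbed, and $\|f(T)\|\le C\mathcal O_T(f)$.

Let $T'>T$. Write a general finite real sum as $f=f^-+f^+$, where $f^-$ collects the eigenvalues $\kappa_1,\dots,\kappa_N$ that are at most $\Lambda$. Let $\delta=(T'-T)/N$ and $(\mathcal Sf)(t)=f(t+\delta)$. Put
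$$\tilde f=\prod_{i=1}^N(1-e^{\kappa_i\delta}\mathcal S)f .$$
This operation kills $f^-$, and multiplies the coefficients of $f^+$ by numbers bounded below by a positive constant. Thus
$$\|f^+(T)\|\le C\|\tilde f(T)\|\le C\mathcal O_T(\tilde f)\le C\mathcal O_{T'}(f).$$
Consequently $\|f^-\|_{L^2((T,T')\times\omega)}\le C\mathcal O_{T'}(f)$. By (5), the left side is a norm on the finite-dimensional space of all possible $f^-$.

So (2) holds in time $T'$ for finite real sums, and by density and linearity for all solutions. Since $T'>T>s$ were arbitrary, Theorem B follows. ∎

## 5. Proofs of Theorems A and D

The next lemma is a quantitative form of the lower bound of [K, DK, DKR]. Its uniformity is needed for Theorem D.

**Lemma 7.** *Let $0<T<s$. There are $c,C>0$ with the following property. For all small $\varepsilon>0$ and all $y_0\in(0,\pi)$, some free solution $f$ satisfies $\|f(T)\|\ge e^{c/\varepsilon}$ and, on $(0,T)\times\Omega$,*

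* $|f|\le\exp(e^{C/\varepsilon})$ *everywhere;*
* $|f|\le C/\varepsilon$ *wherever $d(x)\ge s$ or $|y-y_0|\ge2\pi\varepsilon$.*

*Proof.* Fix a large $K$. For $\nu\in\Sigma_{K^3}$, let $v(\nu,\cdot)$ be the eigenfunction for $\lambda_0(\nu)$ with $v'(\nu,L_+)=e^{-\nu d(L_+)}$. It is holomorphic in $\nu$.

Its Cauchy data at $0$ are Wronskians, as in (12). Evaluating these at $L_+$ and using Lemma 1(a) with $Z=2$ gives $\langle v\rangle(0)\le|\nu|^C$. Lemma 1(b) then gives
$$|v(\nu,x)|\le|\nu|^Ce^{-d(x)\operatorname{Re}\nu}.$$
At $x=L_+$, Lemma 1(b) also gives $\langle v\rangle(0)\ge|\nu|^{-C}$. By (4), $\|v(n,\cdot)\|\ge n^{-C}$ for $n>K^{10}$.

For an entire function $p(w)=\sum b_nw^n$ with real coefficients, consider the free solution
$$f=\sum_{n>K^{10}}b_ne^{-n^{3/4}-t\lambda_0(n)}v(n,x)\sin ny .$$
Proposition 3(i) gives $\operatorname{Re}\lambda_0\ge0$. So Lemma 4, with $R=K^5$ and $S=s$, applies to
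$$U(\nu)=e^{-\nu^{3/4}-t\lambda_0(\nu)+\nu d(x)}v(\nu,x),$$
uniformly in $t\ge0$ and $x$. It yields
$$|f(t,x,y)|\le C\sup_{\sigma\ge d(x)}|p(e^{-\sigma+iy})|+C\sum|b_n|e^{-ns}.\tag{18}$$

For $\varepsilon\le1/4$, the Mittag-Leffler function $\mathcal E(z)=\sum_{n\ge0}z^n/\Gamma(1+\varepsilon n)$ satisfies
$$|\mathcal E(z)|\le2\exp\big((2|z|)^{1/\varepsilon}\big),\qquad |\mathcal E(z)|\le C/\varepsilon\ \text{ if }|\arg z|\ge2\pi\varepsilon.\tag{19}$$
The first bound follows from $a^{\varepsilon n}\le e^a\Gamma(1+\varepsilon n)$ with $a=(2|z|)^{1/\varepsilon}$. For the second, let $\mathcal H$ be the Hankel contour made of the unit circle and the two sides of $(-\infty,-1]$. Hankel's formula gives
$$\mathcal E(z)=\frac1{2\pi i}\int_{\mathcal H}\frac{e^u\,du}{u\,(1-zu^{-\varepsilon})}$$
for $|z|<1$, and by continuation for $|\arg z|>\pi\varepsilon$. When $|\arg z|\ge2\pi\varepsilon$, we have $|1-zu^{-\varepsilon}|\ge\sin\pi\varepsilon$ on $\mathcal H$. This proves (19).

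Fix $s_1\in(T,s)$ and take $p(w)=\sum_\pm\mathcal E(e^{s_1\pm iy_0}w)$. Then
$$b_n=\frac{2e^{ns_1}\cos ny_0}{\Gamma(1+\varepsilon n)},\qquad \sum|b_n|e^{-ns}\le C .$$
In particular $|p|\le C$ on $\{|w|\le e^{-s}\}$. Also, both $y+y_0$ and $y-y_0$ are at distance at least $|y-y_0|$ from $2\pi\mathbb Z$. So (18) and (19) give the two upper bounds.

For every real $\vartheta$,
$$\max(|\cos\vartheta|,|\cos2\vartheta|)\ge1/2.\tag{20}$$
Choose $n\in\{\lceil1/\varepsilon\rceil,2\lceil1/\varepsilon\rceil\}$ with $|\cos ny_0|\ge1/2$. Then, for small $\varepsilon$,
$$\|f(T)\|\ge c\,n^{-C}e^{ns_1-n^{3/4}-T\lambda_0(n)}\ge e^{c/\varepsilon}.\qquad∎$$

**Proof of Theorem A.** Let $s>D(\omega)$. For each $y\in(0,\pi)$ there is a point $p=(x,y)\in\bar\omega$ with $d(x)\le D(\omega)$. If $J\subset(0,\pi)$ is the interval of length $h$ centred at $y$, then $\omega\cap B(p,h/2)\subset I_s\times J$ for small $h$, uniformly in $y$. Hence $\varrho_s(h)\ge\varrho(h/2)$ for small $h$. Since $\varrho_s$ is nondecreasing, Theorem B applies and gives $T_{\min}(\omega)\le s$.

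Conversely, let $0<s<D(\omega)$. Some compact segment $\{x\in\bar I:d(x)\le s\}\times\{y_0\}$ is disjoint from $\bar\omega$. So there is an open interval $J$, with $y_0\in J\subset(0,\pi)$, such that
$$\omega\cap(I_s\times J)=\emptyset.\tag{21}$$
For $T<s$, Lemma 7 contradicts (2) as $\varepsilon\to0$. This direction does not use tameness. ∎

**Proof of Theorem D.** Let $C_0$ be the constant $C$ of Lemma 7 for $s=T+1$, and fix $A>1+4\pi C_0$. Put
$$r_j=\exp(-e^{A2^j}),\qquad \mathcal U=(0,\pi)\cap\bigcup_{i,j\ge1}(i2^{-j},\,i2^{-j}+r_j),\qquad\omega=I\times\mathcal U.$$
This set is open and dense in $\Omega$. For small $h$ and $p\in\bar\Omega$, the set $B(p,h)\cap\Omega$ contains an axis-parallel square of side $h/2$. So $\varrho(h)\ge r_j/2$ when $h/8<2^{-j}\le h/4$. This gives $\log\log(1/\varrho(h))=O(1/h)$.

The interval $(0,2^{-m})$ meets only the intervals with $j>m$. For large $m$,
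$$|\mathcal U\cap(0,2^{-m})|\le\sum_{j>m}2^jr_j\le r_m.$$
Apply Lemma 7 with $y_0=2\pi\varepsilon=2^{-m-1}$. Then
$$\mathcal O_T(f)^2\le C\varepsilon^{-2}+Cr_m\exp\big(2e^{4\pi C_02^m}\big)\le C\varepsilon^{-2},$$
while $\|f(T)\|\ge e^{c/\varepsilon}$. So (2) fails. ∎

## 6. Proof of Theorem C

Let $q(x)=x$, $I=(-1,1)$ and $T=D(\omega)\in(0,\infty)$. Then $T\le1/2$. Suppose that (2) holds in time $T$.

**Comparison with Gaussians.** Let $\mathcal L_n=\partial_t-\partial_x^2+n^2x^2$, and put
$$g_n=e^{-n(t+x^2/2)},\qquad \varphi_n=\frac{\cosh(nx/2)+tn^2\cosh(n/4)}{\cosh(n/2)}.$$
Then $\mathcal L_ng_n=0$ and $\varphi_n(t,\pm1)\ge1$. Treating $|x|\le1/2$ and $|x|\ge1/2$ separately, one checks that $\mathcal L_n\varphi_n\ge0$. Also $\int_I\varphi_n^2\,dx\le C/n$ for $0\le t\le T$.

Let $f_n$ solve $\mathcal L_nf_n=0$ with Dirichlet conditions and initial value $g_n(0)-e^{-n/2}\varphi_n(0)$, which vanishes at $\pm1$. The maximum principle gives
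$$0\le g_n-f_n\le e^{-n/2}\varphi_n\le e^{-nT}\varphi_n.$$

For a real polynomial $p(w)=\sum b_nw^n$, put $f=\sum_{n\ge1}b_nf_n\sin ny$ and
$$g=\sum_{n\ge1}b_ng_n\sin ny=\operatorname{Im}p(e^{-t-x^2/2+iy}).$$
By orthogonality,
$$\sup_{t\le T}\|g(t)-f(t)\|^2\le C\sum_{n\ge1}\frac{b_n^2e^{-2nT}}{n},\qquad \|g(T)\|^2\ge c\sum_{n\ge1}\frac{b_n^2e^{-2nT}}{\sqrt n}.$$
So (2) implies
$$\sum_{n\ge1}\frac{b_n^2e^{-2nT}}{\sqrt n}\le C\int_0^T\!\!\int_\omega|p(e^{-t-x^2/2+iy})|^2\,dx\,dy\,dt+C\sum_{n\ge1}\frac{b_n^2e^{-2nT}}{n}.\tag{22}$$

**A test function with branch points.** Let $0<\sigma<s<T$, and choose $J\ni y_0$ as in (21). The points at which $p$ is evaluated in (22) lie in
$$\mathcal K=\{|w|\le e^{-s}\}\cup\{|w|\le1:\ |\arg w|\notin J\}.$$
This compact set is star-shaped and symmetric under conjugation. The function
$$\Phi(w)=\sum_\pm(1-e^{\sigma\pm iy_0}w)^{-3/4},$$
defined with principal branches, is holomorphic near $\mathcal K$. By Runge's theorem and symmetrization, it is a uniform limit on $\mathcal K$ of real polynomials. Since $s<T$, Cauchy's estimates on $|w|=e^{-s}$ let us pass to the limit in both series of (22). Thus (22) holds for $p=\Phi$, with the same constant.

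The Taylor coefficients of $\Phi$ are $b_n=2\gamma_ne^{n\sigma}\cos ny_0$, where
$$\gamma_n=\frac{\Gamma(n+3/4)}{\Gamma(3/4)\,n!}\asymp n^{-1/4}.$$
The last series in (22) is therefore at most $C\sum n^{-3/2}$.

The integral in (22) is bounded independently of $\sigma$ and $y_0$. Indeed, $|1-e^z|^{-3/2}$ is locally integrable on $\mathbb C$, and for each $x$ the variable $z=\sigma-t-x^2/2+i(y\pm y_0)$ ranges in a fixed bounded set.

On the left side of (22), pair the indices $n$ and $2n$ and use (20). The left side is then at least
$$c\sum_{n\ge1}\frac{e^{-4n(T-\sigma)}}{n},$$
with $c$ independent of $\sigma$ and $y_0$. This tends to infinity as $\sigma\uparrow T$, a contradiction.

So (1) is not null-controllable in time $D(\omega)$. The second assertion of Theorem C now follows from Theorem A. ∎
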